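# Continuous Transitions and Exact Phase Boundaries in a Blume-Emery-Griffiths Spin Glass with Competing Biquadratic Interactions

Claude

*Autonomous unpublished manuscript*

The hierarchical Blume-Emery-Griffiths spin glass with competing bilinear and biquadratic interactions has so far been studied by numerical iteration of its recursion relations. We analyze the same relations rigorously and obtain a different phase diagram. The free energy is continuously differentiable wherever the bilinear coupling renormalizes to zero, which excludes a first-order line between the two paramagnets there. Their boundary does not end at a critical point. It reaches infinite temperature as a line of divergent compressibility, with exponent $\alpha=2-\ln 337/\ln 82$. At low temperature, in every plane $K/J\le-1$, the reported first-order line is replaced by two continuous transitions enclosing a dense paramagnet, and both are located. The spin-glass boundary has a single relevant zero-field eigenvalue, $1.944$.

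PACS numbers: 05.70.Fh, 64.60.-i, 75.10.Nr, 05.50.+q

## I. INTRODUCTION

A magnet with annealed vacancies can change both its magnetic order and its density. The standard model for this situation is the Blume-Emery-Griffiths (BEG) Hamiltonian [1],

$$-\beta H=\sum_{\langle ij\rangle}\left[J_{ij}s_is_j+K_{ij}s_i^2s_j^2-\Delta_{ij}(s_i^2+s_j^2)\right],\qquad s_i=0,\pm1. \tag{1}$$

Its phase diagrams have been obtained for attractive [2] and repulsive [3] biquadratic coupling, and with quenched random bonds [4, 5]. Rigorous results for repulsive coupling, such as Ref. [6], concern unfrustrated Euclidean lattices.

Hierarchical lattices [7, 8] allow frustration to be treated through closed recursion relations. McKay, Berker and Kirkpatrick [9] constructed a family of them with chaotic renormalization-group trajectories, and Aral and Berker [10] computed its correlations. Snowman added vacancies to this family [11].

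The closest earlier work is Ref. [12], where the bilinear and biquadratic interactions both compete. Numerical study of five planes, $K/J=-1,-5,-10,-15,-20$, gave three phases: Paramagnetic I, Spin Glass I and Paramagnetic II. A first-order line was found to separate the last from the other two. It starts at $\Delta/J=K/J$ at zero temperature and ends at a critical point C, above which the paramagnets were said to be smoothly connected. A second-order spin-glass line was found near $1/J=75$, with relevant eigenvalues $2.11$ and $1.29$.

The present study treats the same model analytically. It confirms the three phases, the zero-temperature intercept and the spin-glass temperature, and it changes the rest of this picture.

1. There is no first-order transition wherever $J$ flows to zero. This includes all $K$ and $\Delta$ at $1/J\ge81$ (Theorem 1).
2. At high temperature the paramagnets remain separated by a singular line, on which the singular part of the free energy is found in closed form (Theorem 2).
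3. The spin-glass boundary has the zero-field eigenvalues $1.944,0,0$ (Theorem 3).
4. At low temperature the phase diagram is determined for all $\Delta$ and all $K/J\le-1$. Paramagnetic I reaches zero temperature and separates the other two phases (Theorem 4).

The mechanism of Theorem 2, a divergent response due to highly coordinated sites, was discovered for the Ising susceptibility by Kaufman and Griffiths [13] and analyzed by Bleher and Žalys [14]. Theorem 4 rests on a purely entropic coupling, of the kind that appears in Refs. [9, 15]. All decimals below are evaluations of explicit elementary expressions.

## II. HIERARCHICAL LATTICES AND RENORMALIZATION GROUP THEORY

A *plain* bond carries the couplings $x=(J,K,\Delta)$, and a *jagged* bond carries $(-J,-K,\Delta)$. We use the parameters $(p,m_1,m_2,p_A,p_B)=(4,8,9,40,1)$ of Ref. [12].

A type A unit has two interior sites. Each is joined to both end sites by a plain bond, and they are joined to each other by four jagged bonds. A type B unit consists of two chains, of 8 and 9 bonds, with one jagged bond in the longer chain. We place this bond at the center, the only position that keeps the unit symmetric in its ends, as a recursion in three couplings requires.

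The generator is 40 type A units and one type B unit in parallel. It has 95 interior sites and $b^d=337$ bonds [10]. Each end site meets 82 bonds, all plain.

Let $Z_+,Z_-,Z_1,Z_0$ be the partition functions of the generator with end spins $(1,1)$, $(1,-1)$, $(1,0)$, $(0,0)$. The transformation $x'=R(x)$ and its additive constant are

$$J'=\tfrac12\ln\frac{Z_+}{Z_-},\quad K'=\tfrac12\ln\frac{Z_+Z_-Z_0^2}{Z_1^4},\quad \Delta'=\ln\frac{Z_0}{Z_1},\quad G=\ln Z_0. \tag{2}$$

Each is a sum of contributions from the 41 units. We write $x_n=R^n(x)$ and $y^\pm=\max(\pm y,0)$.

As in Ref. [12], the renormalized jagged bonds are assigned $(-J',-K',\Delta')$. This prescription is part of the definition of the model, since for $K\ne0$ it does not follow from decimating a fixed Hamiltonian. Our theorems concern this recursion.

## III. CHARACTERIZATION OF PHASE TRANSITIONS

The dimensionless free energy per bond is

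$$f(x)=\sum_{n\ge0}337^{-n-1}G(x_n)=\frac{G(x)+f(x_1)}{337}. \tag{3}$$

The density is proportional to $-\partial f/\partial\Delta$ and the compressibility to $\partial^2f/\partial\Delta^2$. A transition is first order if $\nabla f$ jumps. We use three elementary facts.

**(a)** Derivatives of $\ln Z_e$ are cumulants of bounded variables, so each is bounded on all of $\mathbb R^3$. The derivatives of $R^n$ of any fixed order therefore grow at most exponentially in $n$.

**(b)** Suppose $|x_n|+\|DR^n\|\le C\lambda^n$ on an open set, with $\lambda<337$. Then Eq. (3) can be differentiated term by term, so $f$ is $C^1$ on that set and on all its preimages. This is a form of the criterion of Nienhuis and Nauenberg [16], by which a discontinuity requires the eigenvalue $b^d$.

**(c)** Suppose that at each of $\ell$ sites some state has odds at most $\epsilon$, whatever the other spins are. Forbidding these states changes each $Z_e$ by a factor of at most $(1+\epsilon)^\ell$.

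## IV. RECURSION RELATIONS

With $N$ occupied ends, a type A unit has weight $e^{-2N\Delta}A_e$, where $A_e=1+S_e+P_e$. The three terms count zero, one and two occupied interior sites. With $z=e^{-6\Delta}$,

$$\begin{aligned}
&S_0=4z,\quad S_1=4ze^K\cosh J,\quad S_-=4ze^{2K},\quad S_+=S_-\cosh2J,\\
&P_-=4z^2\cosh4J,\quad P_0=e^{-4K}P_-,\quad P_1=r_1e^{-2K}P_-,\quad P_+=r_2P_-,\\
&r_1=1+\frac{\cosh2J-1}{1+e^{8J}},\qquad r_2=1+\frac{\cosh4J-1}{1+e^{8J}}.
\end{aligned}\tag{4}$$

These are Eqs. (15)–(18) of Ref. [12]. Putting $y=e^{-4J}$ gives $r_2-1=y(1-y)^2/[2(1+y^2)]$. Hence $r_2$ has a single maximum on $J>0$, and $1\le r_1\le r_2\le1.075$ for $J\ge-0.1$. Also $A_+\ge A_-$, and $A_0A_+\ge A_1^2$ by the Cauchy-Schwarz inequality, so

$$J_A'\ge0,\qquad K_A'+J_A'\ge0. \tag{5}$$

### A. Two general bounds

Define $d=\Delta+K^-$ and $v=\Delta-(K+|J|)^+$, so that $v\le\Delta\le d$.

**Lemma 1.** *For all $x$, $\;d(x')\le82\,d(x)$ and $v(x')\ge82\,v(x)$.*

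*Proof.* Changing an end spin from $0$ to $\pm1$ multiplies the partition function by $e^{-82\Delta}\langle\phi_\pm\rangle$. Here $\phi_\pm=\exp\sum_i(Ks_i^2\pm Js_i)$, with the sum over the 82 neighbors. We have $\phi_\pm\le e^{82(K+|J|)^+}$ and

$$\langle\phi_+\rangle\langle\phi_-\rangle\ge\langle\sqrt{\phi_+\phi_-}\rangle^2\ge e^{-164K^-}.$$

The claims follow because $d(x')$ is the larger of $\ln(Z_0/Z_1)$ and $\ln(Z_1/\sqrt{Z_+Z_-})$, while $v(x')$ is the smallest of $\ln(Z_0/Z_1)$ and $\ln(Z_1/Z_\pm)$. ∎

Call $x$ *dense* if some $d(x_n)<0$, and *dilute* if some $v(x_n)>0$. Then $\Delta_n\to-\infty$ or $+\infty$, respectively. These two sets are open and disjoint. A boundary between them thus exists at every temperature, inside the strip $-K^-\le\Delta\le(K+|J|)^+$.

**Lemma 2.** *The slab $-0.005\le J\le1/81$ is invariant, and in it $|J'|\le0.99|J|$ for all $K$ and $\Delta$.*

*Proof.* By Eq. (4), $A_+/A_-\le\max(\cosh2J,r_2)$. This gives $J_A'\le2J^2$ for $J\ge0$ and $J'_A\le4J^2$ for $J<0$. A chain distinguishes $(1,1)$ from $(1,-1)$ only when it is fully occupied, so $|J_B'|\le3J^8$. Now use $J'=40J_A'+J_B'$ and $J_A'\ge0$. ∎

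### B. The saturated recursion

Given its neighbors, an interior site has odds of vacancy at most

$$\tfrac12\exp\Big[\sum_{\rm plain}(\Delta-Ks_j^2)+\sum_{\rm jagged}(\Delta+Ks_j^2)\Big]. \tag{6}$$

Put $\psi=d+\frac23K^+$. For $\psi\le0$, expression (6) is at most $e^{2\psi}/2$. Consider the region

$$\mathcal T=\{J\ge-0.1,\ \psi\le-15\}.$$

In $\mathcal T$, by (c), forbidding all interior vacancies causes a relative error of at most $\omega=48e^{2\psi}<5\times10^{-12}$. With $t=\tanh J$, and up to errors $2\omega$,

$$\begin{aligned}
J'&=F(J)=20\ln r_2+\tanh^{-1}t^8-\tanh^{-1}t^9,\\
K'&=F_K(J)=20\ln r_2-80\ln r_1+\tfrac12\ln[(1-t^{16})(1-t^{18})],\\
\Delta'&=82(\Delta-K)-40\ln r_1-2\ln\cosh J.
\end{aligned}\tag{7}$$

Here $F$ is the Ising map of Ref. [9]. It has the following properties.

- For $J\ge-0.1$, the chain term of $F$ lies in $[0,0.09]$ and $|dr_2/dJ|\le2.6$. Hence $0\le F\le1.55$, $|F'|<82$ and $F_K\le1.45$.
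- On $[0.014,1.6]$ we have $F\ge0.0147$, because $20\ln r_2$ is unimodal with endpoint values $0.0148$ and $0.0165$.
- On $(0,0.014]$ we have $JF'/F>1.88$. For the first term of $F$ this logarithmic derivative is at least $(2-8J)/r_2$, and for the chain term it is close to 8.

Consequently $F$ has exactly one fixed point $J_c$ in $(0,0.014]$, and $F'>1.7$ on $[1/81,0.014]$. Its value is $J_c=0.013197$.

It also follows that $\mathcal T$ is invariant, with $\psi(x')\le82\psi(x)+1$. Within $\mathcal T$, the condition $0.014\le J\le1.6$ is preserved.

### C. Sinks

| Phase | $J_n$ | $K_n$ | $\Delta_n$ |
|---|---|---|---|
| Paramagnetic I | $\to0$ | $\to0$ | $\to-\infty$ |
| Critical surface | $\to J_c$ | $\to F_K(J_c)$ | $\to-\infty$ |
| Spin Glass I | eventually in $[0.014,1.6]$ | bounded | $\to-\infty$ |
| Paramagnetic II | $\to0$ | $\to0$ | $\to+\infty$ |

TABLE I: Fates of all dense and dilute trajectories.

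**Lemma 3.** *Every dense trajectory enters $\mathcal T$ and follows one of the first three rows of Table I. Every dilute trajectory follows the last row. For each $\eta>0$, the convergence $\psi(x_n)\to-\infty$ is uniform on $\{d\le-\eta\}$, and $(J_n,K_n)\to0$ is uniform on $\{v\ge\eta\}$.*

*Proof.* By Lemma 1 we may assume that $-d$, or $v$, is as large as we wish.

*Dense case.* Type B sites not on the jagged bond have odds of vacancy at most $e^{2d}/2$. With these sites occupied, the type B weight is proportional to

$$(e^{K-\Delta}\cosh J)^{2N}(1+t^8ss')(1-\tau ss'),\qquad|\tau|\le|t|^9.$$

Up to $O(e^{2d})$, therefore, $J_B'\ge0$, $K_B'\le0$ and $\Delta_B'\le2(\Delta-K)$. By Eq. (5), $J\ge-0.1$ after one step. If then $K\le0$, the point lies in $\mathcal T$.

Suppose instead that $K>0$. Since $z\ge1$, Eq. (4) gives

$$A_1\ge\tfrac45e^KA_0,\qquad A_\pm\le3e^{2K}A_1.$$

For $A_+$, use $S_+\le2e^{2K}S_1$ when $|J|\le K$, and $S_+\le\frac32P_-$ otherwise. It follows that $K'\le40K+54$ and $\Delta'\le82\Delta-40K+10$. Thus $\psi(x')\le82d+46$, and the trajectory enters $\mathcal T$.

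In $\mathcal T$ the errors in Eq. (7) tend to zero. Now $F(J)<J$ on $(0,J_c)$ and $F(J)>J$ on $(J_c,0.014]$. So either $J_n\to J_c$, or $J_n$ reaches the slab of Lemma 2, or it reaches $[0.014,1.6]$.

*Dilute case.* A site with two plain bonds has odds of occupation at most $2e^{-2v}$. One vacant site in each chain decouples the ends, so $J_B'$ and $K_B'$ are $O(e^{-2v})$. Again $J\ge-0.1$ after one step.

Then $S_+\le4e^{-6v}$ gives $A_+\le2A_-$. By Eq. (5), $|J|\le14$ and $K\ge-14$ after a second step. From there on every interior site has odds of occupation $O(e^{-2v})$, and $J',K'=O(e^{-2v})$. ∎

The three phases are open sets.

## V. RESULTS

### A. Absence of a first-order line between the paramagnets

**Theorem 1.** *The free energy is $C^1$ near every dense point, every dilute point, and every point with $J_n\to0$. In particular, there is no first-order transition at $1/J\ge81$, for any $K$ and $\Delta$.*

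The main step is a bound on the recursion matrix. Denote a variation of $(J,K,\Delta)$ by $(j,k,-c)$, and give it the norm

$$\max\{|j|,\ |c|,\ \tfrac56|k+c|,\ \tfrac56|k+2c|\}.$$

**Lemma 4.** *If $J=0$ and $K\Delta\ge0$, then $\|DR\|\le324$.*

*Proof.* At $J=0$ we have $J'=0$ and $\partial\ln Z_e/\partial J=0$, so $j$ may be ignored. Let $w_N$ be the variation of $\ln Z$ with $N$ occupied ends. Then

$$c'=w_1-w_0,\qquad k'+c'=w_2-w_1,\qquad k'+2c'=w_2-w_0.$$

The unit ball is a hexagon, so it suffices to test its vertices $(c,k)=(0,1.2)$, $(1,-0.8)$ and $(1,-2.2)$.

The variation of the exponent of one bond takes the values $0$, $c$ and $2c\pm k$, with the upper sign for a plain bond. At the vertices its range is at most $1.2$ for a plain bond and $4.2$ for a jagged one. The type B unit therefore contributes at most $16\times1.2+4.2=23.4$ to each difference.

For one type A unit we show that $|w_1-w_0|\le7.5$ and that the other two differences are at most 9 in magnitude. The lemma then follows, since $40\times7.5+23.4<324$ and $\frac56(40\times9+23.4)<324$.

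Let $\pi_N$ and $q_N$ be the probabilities that at least one, and that both, interior sites are occupied. Then

$$w_N=2Nc+(6c+Nk)\pi_N+(6c+(N-4)k)q_N.$$

At the vertex $(0,1.2)$ this gives $w_0\in[-4.8,0]$, $w_1\in[-2.4,1.2]$ and $w_2\in[0,2.4]$, which is enough.

At the other two vertices put $k=-\kappa$. For $M<N$,

$$\begin{aligned}w_N-w_M={}&(N-M)[2-\kappa(\pi_M+q_M)]\\&+(6-N\kappa)(\pi_N-\pi_M)+(6+(4-N)\kappa)(q_N-q_M).\end{aligned}\tag{8}$$

The square bracket lies in $[-2.4,2]$, and the two coefficients in the second line are positive.

*Case $K,\Delta\ge0$.* Both $\pi_N$ and $q_N$ increase with $N$, so Eq. (8) is at least $-4.8$. Since $z\le1$, we have $q_N\le z/(1+z)\le\frac12$ and $\pi_M\ge4z/(1+4z)\ge1.6\,q_N$. Hence

$$w_N-w_M\le2(N-M)+6-N\kappa+\tfrac12\big[6+(4-N)\kappa-1.6(6-M\kappa)\big]^+.$$

This is at most $7.3$ for $(M,N)=(0,1)$, and at most $8.4$ otherwise.

*Case $K,\Delta\le0$.* Both probabilities decrease with $N$, so Eq. (8) is at most 4. Since $z\ge1$, we have $\pi_2\ge0.8$. With $s=e^{2K}/z$, Eq. (4) gives

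$$q_0-q_2\le\frac1{1+s^2}-\frac1{5/4+s}\le0.3,$$

where the last step follows from $s^2-0.7s+0.125>0$. Hence

$$w_M-w_N\le2.4(N-M)+0.2(6-N\kappa)+0.3(6+(4-N)\kappa).$$

This is at most $6.94$ for $(M,N)=(0,1)$, and at most $8.24$ otherwise. ∎

*Proof of Theorem 1.* In $\mathcal T$, the matrix $DR$ differs by $O(\omega)$ from the Jacobian of Eq. (7). That Jacobian is triangular, with bounded entries and diagonal $(F',0,82)$. In a suitably weighted norm, therefore, $\|DR\|\le83$ once $\omega$ is small. Fact (b) and Lemma 3 settle the dense points. Dilute points have $J_n\to0$, so it remains to treat the slab of Lemma 2.

By (a) and Lemma 4, there is an $\eta>0$ such that $\|DR\|\le330$ whenever $|J|\le\eta$ and $(K,\Delta)$ is within $\eta$ of the set $K\Delta\ge0$. A trajectory in the slab has $|J_n|\le\eta$ after a bounded number of steps.

If it later leaves this region, then either $K>\eta$ and $\Delta<-\eta$, or $K<-\eta$ and $\Delta>\eta$. In the first case $d<-\eta$, and in the second $v>\eta$. By Lemmas 2 and 3 and $F_K(0)=0$, the trajectory has $|K_n|\le\eta$ permanently after a bounded number of further steps.

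The bound 330 thus fails only a bounded number of times, and $\|DR^n\|\le C\,330^n$ throughout the slab. The slab is convex and $R(0)=0$, so also $|x_n|\le C\,330^n|x|$. Fact (b) applies. ∎

### B. High temperatures

Let $\varepsilon=|K|+2|J|$. At $J=K=0$ we have $\Delta'=82\Delta$, and the free energy is

$$f_0(\Delta)=\sum_{n\ge0}337^{-n-1}G_0(82^n\Delta),\qquad G_0(\Delta)=80\ln(1+2e^{-6\Delta})+15\ln(1+2e^{-2\Delta}).$$

**Theorem 2.** *On $\varepsilon<1/82$ there is a $C^\infty$ function $g$, with $\partial g/\partial\Delta>0$, such that $f-f_0\circ g$ is $C^\infty$. The regions $g<0$ and $g>0$ are Paramagnetic I and Paramagnetic II. They meet at a single value $\Delta_d=\frac23K+O(\varepsilon^2)$. Near it, for some positive $C_1$ and $C_2$,*

$$C_1|\Delta-\Delta_d|^{-\alpha}\le\frac{\partial^2f}{\partial\Delta^2}\le C_2|\Delta-\Delta_d|^{-\alpha},\qquad\alpha=2-\frac{\ln337}{\ln82}=0.679. \tag{9}$$

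In a plane of constant $K/J$, this covers every temperature $1/J>82(2+|K/J|)$. The function $g$ is a nonlinear scaling field in the sense of Wegner [17].

*Proof. Contraction.* In one unit, occupying an end adds a constant and $X=\sum_i(Ks_i^2\pm Js_i)$ to the exponent. The sum has two terms, so $X$ has half-range at most $\varepsilon$.

Turn $X$ on gradually, and bound each covariance by the product of the half-ranges. The mean of any variable then changes by at most $\varepsilon$ times its half-range. Doing this at both ends bounds the contribution of the unit to $K'\pm J'$ by $\varepsilon^2$. With $h=82\Delta-\Delta'$, we obtain

$$\varepsilon'\le82\varepsilon^2,\qquad|h|\le82\varepsilon. \tag{10}$$

*Singular part.* Call a sequence of functions negligible if each derivative is $O(e^{-c2^n})$ on compact sets, for some $c>0$. By Eq. (10), fact (a) and the Landau-Kolmogorov interpolation inequality, $J_n$, $K_n$ and $h(x_n)$ are negligible. Therefore

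$$g=\lim_{n\to\infty}82^{-n}\Delta_n=\Delta-\sum_{n\ge0}82^{-n-1}h(x_n)$$

is $C^\infty$, and $|g-\Delta|\le1.02\,\varepsilon$. Moreover $\Delta_n-82^ng$ is negligible, and hence so is $G(x_n)-G_0(82^ng)$. Summing over $n$ shows that $f-f_0\circ g$ is $C^\infty$.

*Monotonicity.* For a variation $(j,k,\delta)$ put $\sigma=|k|+2|j|$. Split the variation of the exponent of each unit into three parts.

- The crystal field on the end sites contributes exactly $82\delta$ to $\delta'$, and nothing to $j'$ or $k'$.
- The terms involving only interior sites have half-range at most $6|\delta|+2\sigma$ for type A and $15|\delta|+6.5\sigma$ for type B. These sum to $H=255|\delta|+86.5\sigma$.
- The couplings to an occupied end have half-range at most $\sigma$ and magnitude at most $2\sigma$ in each unit.

The same covariance bound now gives

$$|\delta'-82\delta|\le\varepsilon H+82\sigma,\qquad\sigma'\le2\max|k'\pm j'|\le2\varepsilon(2H+82\sigma).$$

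If $\sigma\le\delta/2$, then $\delta'\ge37\delta$ and $\sigma'\le16\delta$, so this cone is invariant. Along the trajectory, $\sigma_{n+1}/\delta_{n+1}=O(\varepsilon_n)$ and $\delta_{n+1}/\delta_n=82+O(\varepsilon_n+\sigma_n/\delta_n)$. These corrections are summable, so $82^{-n}\delta_n$ has a positive limit. Thus

$$g\text{ has a positive derivative in every direction with }0\le\sigma\le\delta/2,\ \delta>0. \tag{11}$$

*Exponent.* The function $G_0''$ is positive and decays exponentially in both directions. The series

$$f_0''(g)=\frac1{337}\sum_{n\ge0}\Big(\frac{82^2}{337}\Big)^nG_0''(82^ng)$$

is therefore comparable to its terms with $82^n|g|\approx1$, which are of order $|g|^{-\alpha}$. This proves Eq. (9).

Finally, $|\Delta_d|\le1.02\,\varepsilon$. At $x=0$ each site is occupied with probability $2/3$, so $h=\frac23\cdot82K+O(\varepsilon^2)$ at $\Delta_d$. This gives the stated location. ∎

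### C. The spin-glass boundary

**Theorem 3.** *Let $(J,K(J),\Delta(J))$, $1/81\le J\le0.014$, be a $C^1$ curve in $\mathcal T$ with $|dK/dJ|+|d\Delta/dJ|\le2000$. The curve passes from Paramagnetic I to Spin Glass I at exactly one point, where $|J-J_c|<10^{-10}$. In the variables $(J,K,e^\Delta)$, the fixed point that attracts the critical surface has eigenvalues*

$$\Lambda=F'(J_c)=1.944,\qquad0,\qquad0.$$

In each plane of Ref. [12], the transition for $\Delta\le K-15$ therefore occurs at $1/J=75.77$. The thermal exponent is $y=\log_2\Lambda=0.959$. Neither $2.11$ nor $1.29$ belongs to the zero-field spectrum.

*Proof.* The two ends of the curve lie in the two phases, which are open. By Lemma 3 there is a critical point between them. Its trajectory stays in $1/81<J_n<0.014$, where $F'>1.7$.

Write $J_{n+1}=F(J_n)+e_n$. Since $|e_n|<10^{-11}$, this expansion forces $|J-J_c|<10^{-10}$.

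For uniqueness, let a dot denote $d/dJ$ along the curve. The derivative of the exponent of the generator has range at most $674\|\dot x_n\|_1$. It follows that

$$|\dot e_n|\le674\,\omega(x_n)\|\dot x_n\|_1,\qquad\|\dot x_{n+1}\|_1\le3000\|\dot x_n\|_1.$$

Now $\omega(x_0)<5\times10^{-12}$, and $\omega(x_n)\le e^{-2000n}$ for $n\ge1$. So $|\dot e_n|\le10^{-5}$ for every $n$. If there were two critical points, the separations $\delta_n$ of their values of $J_n$ would obey $\delta_{n+1}\ge1.7\delta_n-10^{-5}\delta_0$. They would grow without bound, which is impossible.

The recursion is analytic at $e^\Delta=0$, where it reduces to $(F(J),F_K(J))$, and $e^{\Delta'}=O(e^{82\Delta})$. This gives the eigenvalues. ∎

### D. Low temperatures

**Theorem 4.** *There is a $J_0$ such that, for all $J\ge J_0$ and $K\le-J$, the $\Delta$ axis consists of*

- *Spin Glass I for $\Delta<\Delta_s$,*
- *Paramagnetic I for $\Delta_s<\Delta<\Delta_d$,*
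- *Paramagnetic II for $\Delta>\Delta_d$.*

*To within $10^{-4}$,*

$$\Delta_s=K-0.2062,\qquad\Delta_d=K+0.0335. \tag{12}$$

*The free energy is $C^1$ at every $\Delta$. The point $\Delta_s$ lies on the critical surface, and Eq. (9) holds at $\Delta_d$.*

*Proof.* Put $u=\Delta-K$ and $w=e^{2u}$, and divide every bond weight by $e^{-\Delta}$. A plain bond then has weight $e^{-u+Jss'}$, $1$ or $e^\Delta$ when it has two, one or no occupied sites.

Below, $o(1)$ refers to $J\to\infty$ and is uniform in $K\le-J$. On bounded intervals of $u$ it also holds for first derivatives, by (a) and interpolation.

*Step 1: the first iteration, for $u\le J/30$.* By Eq. (6), a type A interior site has odds of vacancy at most $e^{2u+4\Delta}$. A chain site on the jagged bond, or next to a vacancy, has odds at most $e^{u+\Delta}$. Both bounds are $o(1)$, so these vacancies can be discarded. Since $r_1,r_2\to1$, the type A units contribute only $80u+o(1)$, to $\Delta_1$.

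When both ends are occupied, exactly one chain is frustrated. It must contain a broken bond, of relative weight $e^{-2J}$, or a vacancy, of relative weight $we^{-2J}$.

For parallel ends the frustrated chain is the longer one, with 9 bonds and 6 admissible sites. For antiparallel ends it is the shorter one, with 8 bonds and 7 admissible sites. Define

$$M_+=9+6w,\qquad M_-=8+7w.$$

Any further defect costs a factor $O((1+w)e^{-2J})=o(1)$. Up to a common constant and factors $1+o(1)$,

$$Z^B_\pm=M_\pm e^{15J-17u},\qquad Z_1^B=e^{15J-15u},\qquad Z_0^B=4e^{13J-13u}.$$

Up to $o(1)$, therefore,

$$J_1=\tfrac12\ln\frac{M_+}{M_-},\qquad K_1=-2J+\ln\big(4\sqrt{M_+M_-}\big),\qquad u_1=82u-\tfrac12\ln(M_+M_-), \tag{13}$$

where $u_1=\Delta_1-K_1$. In particular $K_1\to-\infty$. As $u$ increases, the limiting value of $J_1$ decreases from $\frac12\ln\frac98$ towards $\frac12\ln\frac67$, and $u_1$ increases.

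*Step 2: $u\le0.03$.* Here $d(x_1)=u_1<0$, so the point is dense. For $u\le-0.19$, Lemma 1 also gives $x_1\in\mathcal T$.

Equation (13) gives $J_1=0.01403$ at $u=-0.22$, and $J_1=0.01221<1/81$ at $u=-0.19$. Hence $u\le-0.22$ lies in Spin Glass I. By Lemma 2, $-0.19\le u\le0.03$ lies in Paramagnetic I.

Between these ranges, $|dJ_1/du|>0.059$ and $|dK_1/du|+|d\Delta_1/du|<84$. Theorem 3 applies to the curve $x_1$ and gives exactly one transition. Solving $M_+/M_-=e^{2J_c}$ gives $w=0.6621$ and $u=-0.2062$.

*Step 3: $0.03\le u\le0.04$.* Here

$$|J_1|<0.003,\quad -0.28<u_1<0.54,\quad du_1/du>80,\quad|dJ_1/du|<0.1.$$

Since $K_1\to-\infty$, the same vacancies can be discarded in the second iteration. Summing over the spins turns each chain into a hard-core gas of vacancies, with activity $\lambda=e^{2u_1}/(2\cosh^2J_1)<1.5$.

Its partition function on $\ell$ sites obeys $I_\ell=I_{\ell-1}+\lambda I_{\ell-2}$, with $I_{-1}=I_0=1$. Put $\mu=e^{u_1}/\cosh J_1$ and $t=\tanh J_1$. For two, one and no occupied ends, the weights of the two chains are proportional to

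$$(I_7\pm t^8,\ \mu I_6,\ \mu^2I_5)\qquad\text{and}\qquad(I_3^2\mp t^9,\ \mu I_2I_3,\ \mu^2I_2^2).$$

The powers of $t$ and their derivatives are below $10^{-16}$. Apart from these terms and $o(1)$, the identity $I_5I_7-I_6^2=\lambda^7$ gives

$$\begin{aligned}
J_2&=20\ln r_2,\\
K_2&=20\ln r_2-80\ln r_1+\ln(1+\lambda^7/I_6^2),\\
\Delta_2&=82u_1-40\ln r_1-2\ln\cosh J_1-\ln\frac{I_3I_6}{I_2I_5},
\end{aligned}\tag{14}$$

with $r_1$ and $r_2$ evaluated at $J_1$.

Both $20\ln r_2$ and $80\ln r_1$ lie in $[0,0.00074]$. The polynomial $I_6=1+6\lambda+10\lambda^2+4\lambda^3$ gives $\lambda^7/I_6^2<0.0081$. Hence $\varepsilon(x_2)<0.011<1/82$.

The product $I_3I_6$ has degree 5 and positive coefficients, so $\partial\Delta_2/\partial u_1\ge72$. Similarly $|\partial K_2/\partial u_1|\le14\times0.0081$. Including the small dependence on $J_1$,

$$d\Delta_2/du>5000,\qquad|dK_2/du|+2|dJ_2/du|<20.$$

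By Eq. (11), $g(x_2)$ has a positive derivative in $u$. It changes sign, since $|g(x_2)-\Delta_2|<0.012$, so it has exactly one zero. Theorem 2 and Eq. (3) give Eq. (9) at this zero.

The zero lies within $10^{-5}$ of the solution of $\Delta_2=0$. That solution is $u_1=0.00777$, or $u=0.03348$.

*Step 4: $u\ge0.04$.* We first show that any point with $K\le\Delta\le0$ and $J\ge-0.1$ satisfies

$$v(x')\ge78u-2|J|-37. \tag{15}$$

In this range $S_e\le P_e$ and $1\le P_e/4$, so $P_e\le A_e\le\frac94P_e$. Each type A unit therefore contributes at least $2u-\ln(\frac94\times1.075)$ to $\ln(Z_0/Z_1)$ and to $\ln(Z_1/Z_\pm)$.

For a chain, remove the first bond. Let $T$ and $T_0$ be the weights of what remains with its first site occupied and vacant. Comparing the weights of the next bond gives $T_0\le\frac12e^uT$.

With a vacant end, the whole chain has weight at least $T$. With an occupied end, it has weight at most $e^{-u+|J|}T+T_0\le\frac32e^{u+|J|}T$. Each chain thus contributes at least $-u-|J|-\ln\frac32$. Adding all the contributions proves Eq. (15).

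Three ranges remain.

- If $0.04\le u\le J/30$, then $u_1>0.53$ and $|J_1|<0.08$. Either $\Delta_1>0$, in which case $v(x_1)>0$, or Eq. (15) gives $v(x_2)>0$.
- If $u\ge J/30$ and $\Delta\le0$, then $v(x_1)\ge0.6J-37>0$.
- If $\Delta>0$, then $v(x)=\Delta>0$.

All these points lie in Paramagnetic II, by Lemma 3.

Every point on the $\Delta$ axis is therefore dense, is dilute, or has $J_n\to0$. By Theorem 1, $f$ is $C^1$ there. ∎

Equation (13) shows why the paramagnet intervenes. At low temperature the spin glass is sustained only by the entropy of a broken bond, which has nine positions in one chain and eight in the other. Vacancies have six and seven positions, so they favor the opposite sign, and they cancel the coupling at $w=1$. The highly coordinated sites empty only at $w=1.069$, after the spin glass has already been destroyed. In the variable $\Delta/J$ the intervening strip has width $0.24/J$.

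## VI. SUMMARY

The sinks of all dense and dilute trajectories of the hierarchical BEG spin glass have been classified. No first-order transition occurs wherever the bilinear coupling flows to zero. The boundary between the paramagnets persists to infinite temperature, with the exponent of Eq. (9). The spin-glass boundary has one relevant zero-field eigenvalue. At low temperature the phase diagram is complete for $K/J\le-1$, and consists of three phases separated by the two continuous transitions of Eq. (12).

Several questions are not settled here. The threshold $J_0$ has not been evaluated. For $1/81<J<J_0$, we have not determined the order of the dense-dilute transition at points where $J_n$ fails to vanish, and these include the critical endpoint reported in Ref. [12]. We have proved that spin-glass trajectories are confined away from $J=0$, but not that they are chaotic. The exponent on the boundary between the paramagnets has been obtained only in the regimes of Theorems 2 and 4.

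A heuristic remark may explain the jumps seen numerically. On the boundary at $J=0$ and large positive $K$, the dominant terms of the recursion are $K'=240\Delta$ and $\Delta'=322\Delta-42K$. The leading eigenvalue of this linear map is $286.9$. It is close enough to $337$ that a continuous change of density would be hard to distinguish from a discontinuity.

---

[1] M. Blume, V. J. Emery, and R. B. Griffiths, Phys. Rev. A **4**, 1071 (1971).

[2] A. N. Berker and M. Wortis, Phys. Rev. B **14**, 4946 (1976).

[3] W. Hoston and A. N. Berker, Phys. Rev. Lett. **67**, 1027 (1991).

[4] M. Sellitto, M. Nicodemi, and J. J. Arenzon, J. Phys. I France **7**, 945 (1997).

[5] V. O. Özçelik and A. N. Berker, arXiv:0803.2720 (2008).

[6] *Absence of Phase Transitions in the Repulsive Blume-Emery-Griffiths Model on the Square and Honeycomb Lattices*, arXiv:2612.15911 (2026).

[7] A. N. Berker and S. Ostlund, J. Phys. C **12**, 4961 (1979).

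[8] R. B. Griffiths and M. Kaufman, Phys. Rev. B **26**, 5022 (1982).

[9] S. R. McKay, A. N. Berker, and S. Kirkpatrick, Phys. Rev. Lett. **48**, 767 (1982).

[10] N. Aral and A. N. Berker, arXiv:0810.4586 (2008).

[11] D. P. Snowman, J. Magn. Magn. Mater. **314**, 69 (2007); **320**, 1622 (2008); Phys. Rev. E **77**, 041112 (2008).

[12] D. P. Snowman, arXiv:2501.04715 (2025).

[13] M. Kaufman and R. B. Griffiths, J. Phys. A **15**, L239 (1982).

[14] P. M. Bleher and E. Žalys, Commun. Math. Phys. **120**, 409 (1989).

[15] T. Jörg and F. Ricci-Tersenghi, Phys. Rev. Lett. **100**, 177203 (2008).

[16] B. Nienhuis and M. Nauenberg, Phys. Rev. Lett. **35**, 477 (1975).

[17] F. J. Wegner, Phys. Rev. B **5**, 4529 (1972).
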